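\documentclass[12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsfonts,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F^\lambda}
\newcommand{\HS}{\mathcal S_2}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\title[Convolution operators on twisted Fock spaces]
{Convolution operators on twisted Fock spaces:\\ two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garg and Thangavelu characterised the symbols $\varphi$ for which the convolution operator $S_\varphi$ is bounded on the twisted Fock space $\F(\C^{2n})$, and proved that $S_\varphi$ and its companion $\widetilde S_\varphi$ are both bounded only when $\varphi$ is constant. We give short, self-contained proofs of both theorems. The first is obtained by comparing two Gram matrices, and the second by applying the Cauchy--Schwarz inequality to reproducing kernels and then the maximum principle in one variable.
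\end{abstract}

\maketitle

\section{Introduction}

Fix a real number $\lambda\neq0$ and put $c=\lambda\coth\lambda$. For $\zeta=(z,w)$ and $\eta=(z',w')$ in $\C^n\times\C^n$ let
$$
[\zeta,\eta]=w\cdot z'-z\cdot w',\qquad
\langle\zeta,\eta\rangle_\lambda=\frac c2\,\zeta\cdot\bar\eta-\frac{i\lambda}2\,[\zeta,\bar\eta],
$$
the dot product being bilinear. Since $c>|\lambda|$, the second form is a Hermitian inner product on $\C^{2n}$, with $|\zeta|_\lambda^2=\frac c2|\zeta|^2-\lambda\Im(z\cdot\bar w)$. Let $\mu$ be the probability measure proportional to $e^{-|\zeta|_\lambda^2}\,d\zeta$. The twisted Fock space $\F=\F(\C^{2n})$ consists of the entire functions in $L^2(\mu)$. With $K_\eta(\zeta)=e^{\langle\zeta,\eta\rangle_\lambda}$, each $\varphi\in\F$ determines an operator
\begin{equation}\label{eq:S}
S_\varphi F(\zeta)=\int_{\C^{2n}}F(\eta)\,\varphi(\zeta-\bar\eta)\,K_\eta(\zeta)\,d\mu(\eta).
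\end{equation}
We call $S_\varphi$ bounded if this integral converges absolutely for all $F\in\F$ and $\zeta\in\C^{2n}$ and defines a bounded operator on $\F$ (see also Remark \ref{rem:domain}).

On the classical Fock space, Zhu \cite{Zhu} asked when such operators are bounded. The question was answered by Cao, Li, Shen, Wick and Yan \cite{CLSWY}, and a shorter proof was given in \cite{Th1}. The twisted case was settled by Garg and Thangavelu \cite{GT}. To state their result, let $\pi=\pi_\lambda$ be the Schr\"odinger representation on $L^2(\R^n)$, let $H(\lambda)=-\Delta+\lambda^2|\xi|^2$ be the Hermite operator, and set
$$
\Gamma=\frac{e^{-\frac12H(\lambda)}}{\|e^{-\frac12H(\lambda)}\|_{HS}},\qquad g(\zeta)=e^{-\frac c4\,\zeta\cdot\zeta}.
$$
The Gauss--Bargmann transform of $M\in B(L^2(\R^n))$ is the entire function
\begin{equation}\label{eq:G}
G_\lambda(M)(\zeta)=g(\zeta)^{-1}\tr\big(\pi(-\zeta)\,\Gamma M\Gamma\big).
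\end{equation}
The heat kernel $p_1^\lambda$ used in \cite{GT} is a constant multiple of $g$. Thus our $\mu$, $S_\varphi$ and $G_\lambda$ differ from those of \cite{GT} only by positive constant factors, which do not affect either theorem below.

\begin{thm}[\cite{GT}]\label{thm:bounded}
Let $\varphi\in\F$. Then $S_\varphi$ is bounded on $\F$ if and only if there is an $M\in B(L^2(\R^n))$ with $\varphi=G_\lambda(M)$.
\end{thm}

The proof produces a unitary operator $V$ from the Hilbert--Schmidt class $\HS$ of $L^2(\R^n)$ onto $\F$ such that $V(\Gamma M)=G_\lambda(M)$. It also gives the representation formula of \cite[Corollary 1.2]{GT}, in the following form.

\begin{cor}\label{cor:rep}
If $\varphi=G_\lambda(M)$, then $S_\varphi(VY)=V(YM)$ for all $Y\in\HS$, and $\|S_\varphi\|=\|M\|$.
\end{cor}

The companion operator $\widetilde S_\varphi$ is defined by \eqref{eq:S} with $\varphi(\zeta+\bar\eta)$ in place of $\varphi(\zeta-\bar\eta)$. The map $UF(\zeta)=F(-i\zeta)$ is unitary on $\F$, and the substitution $\eta\mapsto i\eta$ shows that
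\begin{equation}\label{eq:U}
\widetilde S_\varphi=U^*S_{U\varphi}\,U .
\end{equation}
So Theorem \ref{thm:bounded}, applied to $U\varphi$, also tells us when $\widetilde S_\varphi$ is bounded. The two conditions are almost incompatible.

\begin{thm}[\cite{GT}]\label{thm:uncertainty}
Let $\varphi\in\F$. If $S_\varphi$ and $\widetilde S_\varphi$ are both bounded on $\F$, then $\varphi$ is constant.
\end{thm}

The only earlier proofs known to us are those of \cite{GT}; the sequel \cite{Th2} quotes both theorems from there. In \cite{GT}, Theorem \ref{thm:bounded} is deduced from the unitarity of the heat kernel transform onto the twisted Bergman space \cite{KTX} and from Mauceri's description of Weyl multipliers \cite{Mauceri}. Theorem \ref{thm:uncertainty} is then reduced to Hardy's theorem for the Weyl transform \cite[Theorem 2.9.5]{ThBook2} by means of a decomposition under $U(n)$, the metaplectic representation and Geller's operator analogues of spherical harmonics \cite{Geller}.

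We use none of these results. For Theorem \ref{thm:bounded} we need only Mehler's formula and the uniqueness theorem for the Euclidean Fourier transform. The operators $\pi(a)\Gamma$, $a\in\R^{2n}$, have the same Gram matrix as the normalised reproducing kernels at real points. This gives $V$, and $M$ is then read off from operators of rank one. The proof of Theorem \ref{thm:uncertainty} is independent of Theorem \ref{thm:bounded} and does not involve the Heisenberg group at all. Boundedness of $S_\varphi$ gives $|\varphi(x+iy)|\le Ce^{c|x|^2/4}$ in one line, and this reduces the problem to one complex variable.

Several of the ideas have precedents. Up to a constant, $V$ is the transform $\mathcal G_\lambda$ of \cite{Th2}, and the identification of $S_\varphi$ with a right multiplication is due to \cite{GT}. Testing on reproducing kernels is used in \cite{Th1,GT}, and Lemma \ref{lem:kernel} is a form of the standard integral representation of operators on a reproducing kernel space, see \cite[Proposition 1.68]{Folland} and \cite[Section 2]{BMN}. The Gram matrix argument is the usual proof of uniqueness in the GNS construction; in effect it identifies $\F$ with the Araki--Woods realisation \cite{AW} of a thermal state. The rank one step is a variant of the familiar proof that the commutant of the left multiplications on $\HS$ consists of the right multiplications. Finally, Lemma \ref{lem:PL} is the Phragm\'en--Lindel\"of argument behind Hardy's theorem \cite{Hardy}, which Vemuri \cite{Vemuri} applied to Bargmann transforms.

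Section \ref{sec:prelim} contains two elementary lemmas. Theorem \ref{thm:bounded} and its corollary are proved in Section \ref{sec:bounded}. Theorem \ref{thm:uncertainty} is proved in Section \ref{sec:uncertainty}, which can be read directly after Subsection \ref{sub:kernels}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $a$ and $b$ denote points of $\R^{2n}$, and inner products are linear in the first variable. We often use the fact that an entire function on $\C^{2n}$ is determined by its values on $\R^{2n}$.

\subsection{Reproducing kernels and the operators \texorpdfstring{$S_\varphi$}{S}}\label{sub:kernels}
In coordinates that are orthonormal for $\langle\cdot,\cdot\rangle_\lambda$, the space $\F$ is the ordinary Fock space. Its reproducing formula
\begin{equation}\label{eq:repro}
\int_{\C^{2n}}\psi(\eta)\,\overline{K_\zeta(\eta)}\,d\mu(\eta)=\psi(\zeta)
\end{equation}
holds for every entire $\psi$ for which the integral converges absolutely. Indeed, the substitution $\eta=\zeta+u$ turns the integral into $\int\psi(\zeta+u)e^{-\langle u,\zeta\rangle_\lambda}\,d\mu(u)$. The new integrand is entire in $u$ and $\mu$ is invariant under $u\mapsto e^{i\theta}u$, so averaging over $\theta$ gives $\psi(\zeta)$.

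Let $k_\zeta=e^{-|\zeta|_\lambda^2/2}K_\zeta$ be the normalised kernels, so that $k_a=g(a)K_a$. From $\langle K_\eta,K_\zeta\rangle=e^{\langle\zeta,\eta\rangle_\lambda}$ we get
\begin{equation}\label{eq:gram}
|\langle k_\eta,k_\zeta\rangle|=e^{-\frac12|\zeta-\eta|_\lambda^2},\qquad
\langle k_b,k_a\rangle=e^{-\frac{i\lambda}2[a,b]}\,g(a-b).
\end{equation}
The $k_a$ span a dense subspace of $\F$, since a function orthogonal to all of them vanishes on $\R^{2n}$.

\begin{lem}\label{lem:kernel}
The operator $S_\varphi$ is bounded if and only if some bounded operator $S$ on $\F$ satisfies
\begin{equation}\label{eq:kernel}
\langle Sk_\eta,k_\zeta\rangle=\varphi(\zeta-\bar\eta)\,\langle k_\eta,k_\zeta\rangle
\end{equation}
for all $\zeta,\eta\in\R^{2n}$. In that case $S=S_\varphi$, and \eqref{eq:kernel} holds for all $\zeta,\eta\in\C^{2n}$.
\end{lem}

\begin{proof}
Note that \eqref{eq:kernel} says $SK_\eta(\zeta)=\varphi(\zeta-\bar\eta)K_\eta(\zeta)$. If $S_\varphi$ is bounded, apply \eqref{eq:repro} at the point $b$ to the entire function $\psi(\eta)=\overline{\varphi(a-\bar\eta)}\,K_a(\eta)$ and take complex conjugates. This gives $S_\varphi K_b(a)=\varphi(a-b)K_b(a)$, as required.

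Conversely, let $S$ be given. Both $SK_\eta(\zeta)=\overline{S^*K_\zeta(\eta)}$ and $\varphi(\zeta-\bar\eta)K_\eta(\zeta)$ are entire in $\zeta$ and in $\bar\eta$. They agree at real points, hence everywhere. Therefore
$$
SF(\zeta)=\langle F,S^*K_\zeta\rangle=\int_{\C^{2n}} F(\eta)\,\overline{S^*K_\zeta(\eta)}\,d\mu(\eta)=S_\varphi F(\zeta)
$$
for every $F\in\F$, and the integral converges absolutely because $S^*K_\zeta\in L^2(\mu)$.
\end{proof}

\begin{rem}\label{rem:domain}
The first half of the proof uses \eqref{eq:S} only for $F=K_b$. Hence nothing changes if one defines $S_\varphi$ just on the span of the $K_b$ and asks for a bounded extension.
\end{rem}

\subsection{The Schr\"odinger representation and the Hermite semigroup}
For $x,y\in\R^n$ the unitary operator $\pi(x,y)$ on $L^2(\R^n)$ is given by
$$
\pi(x,y)f(\xi)=e^{i\lambda(x\cdot\xi+\frac12x\cdot y)}f(\xi+y).
$$
It follows that $\pi(a)^*=\pi(-a)$ and $\pi(a)\pi(b)=e^{\frac{i\lambda}2[a,b]}\pi(a+b)$. We equip $\HS$ with the inner product $\langle X,Y\rangle=\tr(XY^*)$ and use the same letter for an operator and its integral kernel.

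By Mehler's formula (see \cite{ThBook1}), the kernel of $e^{-tH(\lambda)}$, $t>0$, is a positive constant times
\begin{equation}\label{eq:mehler}
\exp\Big(-\frac\lambda4\coth(\lambda t)\,|\xi-\xi'|^2-\frac\lambda4\tanh(\lambda t)\,|\xi+\xi'|^2\Big).
\end{equation}
The operator $\Gamma$ is self-adjoint and injective, and $\tr\Gamma^2=1$. For complex $\zeta=(z,w)$, the operator $\pi(\zeta)\Gamma$ is the one with kernel $e^{i\lambda(z\cdot\xi+\frac12z\cdot w)}\,\Gamma(\xi+w,\xi')$. This kernel is entire in $\zeta$ and, locally uniformly in $\zeta$, is dominated by a Gaussian in $(\xi,\xi')$. As $M\Gamma\in\HS$, the function \eqref{eq:G} is well defined and entire. From now on $\pi$ is needed only at real points.

\begin{lem}\label{lem:trace}
\textup{(i)} If $Z$ is of trace class and $\tr(\pi(a)Z)=0$ for all $a\in\R^{2n}$, then $Z=0$.

\textup{(ii)} For all $a\in\R^{2n}$ we have $\tr(\pi(a)\Gamma^2)=g(a)$.
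\end{lem}

\begin{proof}
Write $Z=XY$ with $X,Y\in\HS$, and take $Z(\xi,\xi')=\int X(\xi,s)Y(s,\xi')\,ds$ as its kernel. The formula $\tr(AY)=\iint A(\xi,s)Y(s,\xi)\,ds\,d\xi$ with $A=\pi(x,y)X$ gives
$$
\tr(\pi(x,y)Z)=\int_{\R^n}e^{i\lambda x\cdot\xi}\,Z\big(\xi+\tfrac y2,\,\xi-\tfrac y2\big)\,d\xi .
$$
For each $y$ this is the Fourier transform of a function which is integrable, by the Cauchy--Schwarz inequality. Uniqueness for the Fourier transform proves (i).

For $Z=\Gamma^2$, formula \eqref{eq:mehler} with $t=1$ shows that this function is a constant times $e^{-c|y|^2/4}e^{-\lambda^2|\xi|^2/c}$. So the trace is a constant times $e^{-c(|x|^2+|y|^2)/4}$, and the constant is $\tr\Gamma^2=1$.
\end{proof}

\section{Hilbert--Schmidt operators and twisted Fock spaces}\label{sec:bounded}

\subsection{The unitary operator \texorpdfstring{$V$}{V}}
Put $E_a=\pi(a)\Gamma\in\HS$. These operators span a dense subspace of $\HS$: if $\langle E_a,Y\rangle=\tr(\pi(a)\Gamma Y^*)$ vanishes for all $a$, then $\Gamma Y^*=0$ by Lemma \ref{lem:trace}(i), and so $Y=0$.

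\begin{prop}\label{prop:V}
There is a unitary operator $V:\HS\to\F$ with $VE_a=k_a$ for all $a\in\R^{2n}$. It satisfies $V(\Gamma M)=G_\lambda(M)$ for $M\in B(L^2(\R^n))$, and
\begin{equation}\label{eq:key}
\langle\pi(b)X,E_a\rangle=(VX)(a-b)\,\langle k_b,k_a\rangle\qquad(X\in\HS).
\end{equation}
\end{prop}

\begin{proof}
Since $\pi(b)^*E_a=e^{\frac{i\lambda}2[a,b]}E_{a-b}$, the second formula in \eqref{eq:gram} gives
\begin{equation}\label{eq:shift}
\langle\pi(b)X,E_a\rangle=\frac{\langle X,E_{a-b}\rangle}{g(a-b)}\,\langle k_b,k_a\rangle .
\end{equation}
For $X=\Gamma$ the quotient equals $1$ by Lemma \ref{lem:trace}(ii), so $\langle E_b,E_a\rangle=\langle k_b,k_a\rangle$. Both families have dense span, and hence $E_a\mapsto k_a$ extends to a unitary operator $V$. For any $X\in\HS$,
$$
g(a)\,(VX)(a)=\langle VX,k_a\rangle=\langle X,E_a\rangle=\tr(\pi(-a)X\Gamma).
$$
This turns \eqref{eq:shift} into \eqref{eq:key}. With $X=\Gamma M$ it also shows that the entire functions $V(\Gamma M)$ and $G_\lambda(M)$ agree on $\R^{2n}$, hence everywhere.
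\end{proof}

\subsection{The boundedness criterion}

\begin{proof}[\bf Proof of Theorem \ref{thm:bounded}]
Write $\varphi=VX$ with $X\in\HS$. By Proposition \ref{prop:V}, $\varphi=G_\lambda(M)$ means $X=\Gamma M$. By Lemma \ref{lem:kernel} and \eqref{eq:key}, $S_\varphi$ is bounded if and only if some bounded operator $T$ on $\HS$ satisfies $\langle TE_b,E_a\rangle=\langle\pi(b)X,E_a\rangle$ for all $a,b$, that is,
\begin{equation}\label{eq:T}
T\big(\pi(b)\Gamma\big)=\pi(b)X\qquad(b\in\R^{2n}).
\end{equation}
In that case $S_\varphi=VTV^{-1}$.

If $X=\Gamma M$ with $M$ bounded, then $TY=YM$ satisfies \eqref{eq:T}, and $\|T\|\le\|M\|$.

Conversely, suppose that a bounded $T$ satisfies \eqref{eq:T}. Taking the inner product with $Y\in\HS$ gives $\tr\big(\pi(b)\,\Gamma\,(T^*Y)^*\big)=\tr\big(\pi(b)XY^*\big)$ for all $b$. By Lemma \ref{lem:trace}(i),
\begin{equation}\label{eq:factor}
XY^*=\Gamma\,(T^*Y)^* .
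\end{equation}
Fix a unit vector $u\in L^2(\R^n)$. For $f\in L^2(\R^n)$ let $Y_f$ be the rank one operator $h\mapsto\langle h,f\rangle u$, so that $Y_f^*u=f$ and $\|Y_f\|_{HS}=\|f\|$. Define
$$
Mf=(T^*Y_f)^*u .
$$
Then $M$ is linear, and $\|Mf\|\le\|T^*Y_f\|_{HS}\le\|T\|\,\|f\|$. Applying both sides of \eqref{eq:factor}, with $Y=Y_f$, to the vector $u$ gives $Xf=\Gamma Mf$. Thus $X=\Gamma M$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:rep}]
We have just seen that $S_\varphi=VTV^{-1}$ with $TY=YM$. Since $\Gamma$ is injective, the equation $X=\Gamma M$ determines $M$. The two halves of the preceding proof therefore give $\|T\|\le\|M\|\le\|T\|$.
\end{proof}

\section{The uncertainty principle}\label{sec:uncertainty}

The first lemma bounds $\varphi$ on all of $\C^{2n}$. Its special case $x=0$ corresponds to the pointwise estimate in \cite[Proposition 4.2]{GT}.

\begin{lem}\label{lem:growth}
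If $S_\varphi$ is bounded, then $|\varphi(x+iy)|\le\|S_\varphi\|\,e^{c|x|^2/4}$ for all $x,y\in\R^{2n}$.
\end{lem}

\begin{proof}
Take $\zeta=x+\frac i2y$ and $\eta=\frac i2y$ in \eqref{eq:kernel}. Then $\zeta-\bar\eta=x+iy$ and $\zeta-\eta=x$, so \eqref{eq:gram} gives $|\varphi(x+iy)|\,e^{-c|x|^2/4}=|\langle S_\varphi k_\eta,k_\zeta\rangle|\le\|S_\varphi\|$.
\end{proof}

We recall the Phragm\'en--Lindel\"of principle in the form we need. If an entire function $h$ on $\C$ is $O(e^{\kappa|\tau|^2})$ in a sector of opening $\alpha<\pi/2$, and $|h|\le C$ on the two sides, then $|h|\le C$ in the sector. To see this, rotate the sector to $|\arg\tau|\le\alpha/2$ and choose $2<p<\pi/\alpha$. Then apply the maximum principle to $h(\tau)e^{-\varepsilon\tau^p}$, which tends to zero at infinity in the sector, and let $\varepsilon\downarrow0$.

\begin{lem}\label{lem:PL}
Let $f$ be entire on $\C$, and suppose that for some $C,\kappa>0$ and all $s,t\in\R$,
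$$
|f(s)|\le C,\qquad|f(s+it)|\le Ce^{\kappa s^2}.
$$
Then $f$ is constant.
\end{lem}

\begin{proof}
For $\delta>0$ let $h(\tau)=f(\tau)e^{i\kappa\delta\tau^2/2}$. Then
$$
|h(s+it)|=|f(s+it)|\,e^{-\kappa\delta st}\le Ce^{\kappa s(s-\delta t)} .
$$
So $|h|\le C$ on the real axis and in the sector $0\le s\le\delta t$. The rest of the first quadrant is a sector of opening less than $\pi/2$, and $|h|\le C$ there too by the Phragm\'en--Lindel\"of principle. Letting $\delta\downarrow0$, we get $|f|\le C$ in the first quadrant. The hypotheses are preserved when $f(\tau)$ is replaced by $f(-\tau)$ or $\overline{f(\bar\tau)}$, so the same bound holds in every quadrant. By Liouville's theorem, $f$ is constant.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:uncertainty}]
By \eqref{eq:U}, both $S_\varphi$ and $S_{U\varphi}$ are bounded. Let $C>0$ be a bound for their norms. Lemma \ref{lem:growth}, applied to $\varphi$ and to $U\varphi$, gives
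$$
|\varphi(x+iy)|\le Ce^{c|x|^2/4},\qquad|\varphi(y)|=|U\varphi(iy)|\le C\qquad(x,y\in\R^{2n}).
$$
For each unit vector $v\in\R^{2n}$, the function $f(\tau)=\varphi(\tau v)$ therefore satisfies the hypotheses of Lemma \ref{lem:PL} with $\kappa=c/4$, and so it is constant. Hence $\varphi=\varphi(0)$ on $\R^{2n}$, and consequently on $\C^{2n}$.
\end{proof}

\begin{rem}
The argument proves a little more: if $S_\varphi$ is bounded and $\varphi$ is bounded on $\R^{2n}$, then $\varphi$ is constant. It also applies unchanged to $\lambda=0$, with $c=1$, which is the uncertainty principle of \cite{Th1} on the classical Fock space over $\C^{2n}$.
\end{rem}

\end{document}
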